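\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{Smooth Toric Varieties with Prescribed Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\Def}{Def}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
The first-order deformations of a smooth, complete toric variety lie in primitive degrees, and those of any one degree are unobstructed. We prove converses to both statements. In every dimension $n\geq 3$, each finite-dimensional graded vector space with primitive degrees is the space $T^1$ of a smooth projective toric variety, which can be chosen to dominate any given complete toric $n$-fold. In particular, every such $n$-fold has a rigid toric resolution. We then show that, when the degrees of $T^1$ are linearly independent, the reduced versal base spaces which occur are exactly the multihomogeneous cones over $\QQ$ containing the homogeneous pieces of $T^1$.
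\end{abstract}

\noindent Keywords: Toric varieties, deformation theory, rigidity
\\

\noindent MSC: Primary 14D15; Secondary 14M25.

\section*{Introduction}

Let $Y$ be a smooth, complete toric variety. Ilten \cite{I} computed the graded vector space $T^1_Y=H^1(Y,\T_Y)$, and his formula shows that all its degrees are primitive. For surfaces he proved that $Y$ is unobstructed, that $Y$ is rigid precisely when it is Fano, and that $T_Y^1$ has a basis coming from homogeneous one-parameter families. Ilten and Vollmert \cite{IV} extended the last result to all dimensions, showing that each homogeneous piece of $T^1_Y$ is unobstructed; see also Mavlyutov \cite{M}. Pieces of different degrees can obstruct each other, as Ilten and Turo discovered \cite{IT}. Ilten and Robins \cite{IR} gave a procedure for computing the versal base, found examples with singular, non-reduced and non-equidimensional bases, and raised the problem of determining exactly which spaces occur. For rigidity in higher dimensions there are sufficient conditions, for instance for Fano varieties \cite{BB}, for some weakly Fano varieties \cite{I}, and in terms of primitive collections \cite{IR}.

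Our aim is to turn the necessary conditions of \cite{I} and \cite{IV} into classifications. In section \ref{sec:T1} we determine all graded vector spaces of the form $T^1_Y$ in each dimension $n\geq 3$. Primitivity of the degrees is the only condition, even if $Y$ is required to be projective, to be unobstructed, and to dominate a given toric variety (theorem \ref{thm:t1}). Thus, while there are only five rigid smooth complete toric surfaces, every complete fan of dimension at least three has a rigid smooth projective refinement.

In section \ref{sec:versal} we ask how homogeneous deformations of linearly independent degrees can obstruct each other. The versal base is then a multihomogeneous cone defined over $\QQ$, and it contains each homogeneous piece of $T_Y^1$. We show that every such cone occurs, up to nilpotents supported on these pieces, in a dimension depending only on the number of degrees (theorem \ref{thm:main}). This solves the problem of Ilten and Robins for reduced base spaces and independent degrees. At the end we show that the statement becomes false if the nilpotents are prescribed as well, or if arbitrary primitive degrees are allowed. We do not have a classification in those two settings.

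Our description of deformations by cosets adapts the description by zero-cochains in \cite{IR}. The idea of encoding arithmetic in incidence conditions and imposing these by blowing up goes back to von Staudt, Mn\"ev and Vakil, see \cite{V}. Here all the incidences must degenerate to a torus invariant configuration, and we use polynomial automorphisms of affine space in place of points and lines.

We work over $\CC$ and refer to \cite{CLS} for toric geometry. The fan $\Sigma$ of $Y=\tv(\Sigma)$ lies in $N_\QQ$, and $M$ is the lattice dual to $N$. We identify a ray with its primitive generator, which we also call a vertex, and a simplicial cone with its set of vertices. Two vertices are neighbors if they span a cone. For $\Sigma$ smooth, \emph{subdividing} a cone means star subdivision at the sum of its vertices, that is, blowing up its orbit closure. We write $D_v$ for the divisor of a vertex $v$, and $\Def(Y)$ for the base of the formal miniversal deformation.

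\section{Infinitesimal Deformations}\label{sec:T1}

Let $Y$ be smooth and complete, and put $H^p(v)=H^p(Y,\CO(D_v))$. The Euler sequence sends a local section $\chi^u$ of $\CO(D_v)$ to the vector field $\partial_{v,u}\colon\chi^m\mapsto\langle v,m\rangle\chi^{m+u}$. By \cite{J} it induces graded isomorphisms
\begin{equation}\label{eq:euler}
\bigoplus_v H^p(v)\cong H^p(Y,\T_Y)\qquad(p\geq1).
\end{equation}
For $p\geq 1$, the degree $u$ part $H^p(v)(u)$ vanishes unless $\langle v,u\rangle=-1$ \cite[Proposition 3.1]{IT}. If $\langle v,u\rangle=-1$, let $\Gamma_v(u)$ be the graph of neighbors on the vertices $w\neq v$ with $\langle w,u\rangle<0$. Then $H^1(v)(u)\neq0$ exactly when $\Gamma_v(u)$ has at least two components \cite[Proposition 1.1]{I}. We shall control the summands of \eqref{eq:euler} one at a time.

\subsection{Boundary Divisors under Blowing Up}

\begin{lemma}\label{lemma:blowup}
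Subdivide a cone $\sigma$ of dimension at least two with orbit closure $Z$, and denote the groups on the blow-up by $H^p_{\rm new}(v)$.
\begin{enumerate}
\item For the new vertex $e$, we have $H^0_{\rm new}(e)=\CC$ and $H^p_{\rm new}(e)=0$ for $p\geq1$.
\item For an old vertex $v\notin\sigma$, we have $H^p_{\rm new}(v)=H^p(v)$.
\item For $v\in\sigma$ there is a graded long exact sequence
$$\cdots\to H^{p-1}(v)\to H^{p-1}(Z,\CO_Z(D_v))\to H^p_{\rm new}(v)\to H^p(v)\to\cdots.$$
The space $H^0(Z,\CO_Z(D_v))$ has as a basis those $\chi^u$ for which $u$ is $-1$ on $v$, zero on the other vertices of $\sigma$, and nonnegative on the link of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be the blow-up. Then $R\varphi_*\CO=R\varphi_*\CO(D_e)=\CO_Y$, and $R\varphi_*\CO(-D_e)$ is the ideal sheaf of $Z$. The strict transform of $D_v$ is $\varphi^*D_v$ if $v\notin\sigma$ and $\varphi^*D_v-D_e$ otherwise. Now apply the projection formula. The last statement is the usual description of the sections of an equivariant line bundle on $Z$.
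\end{proof}

Let $F=D_v\cap D_w$ be a boundary divisor of the toric variety $D_v$. Subdividing $\{v,w\}$ leaves the variety $D_v$ unchanged and twists its normal bundle by $\CO(-F)$. We call this \emph{pushing $v$ along $F$}. The operation can be repeated, since $F$ is afterwards cut out by the divisor of $v+w$.

Call $F$ \emph{fixed} in $D_v$ if $h^0(D_v,\CO(F))=1$. Since $H^1(D_v,\CO)=0$, this is equivalent to $H^0(F,\CO_F(D_w))=0$. Lemma \ref{lemma:blowup} thus gives the following.

\begin{cor}\label{cor:push}
Pushing $v$ along a fixed divisor does not increase $\dim H^1(w)$ for any vertex $w\neq v$, and the new vertex has $H^1=0$.
\end{cor}

Any subdivision either leaves $D_v$ unchanged or blows it up. Exceptional divisors of such blow-ups are fixed, and so are strict transforms of fixed divisors.

\subsection{Rigidity Results}

\begin{prop}\label{prop:freeze}
Let $\Sigma$ be a smooth projective fan of dimension $n\geq3$. Let $P$ be a set of vertices such that no vertex has two neighbors in $P$. Then there is a sequence of subdivisions, of cones having no vertex in $P$, after which $H^1(v)=0$ for every vertex $v\notin P$.
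\end{prop}
\begin{proof}
Let $O$ be the set of vertices of the original fan which are not in $P$. First subdivide all maximal cones contained in $O$. The new vertices have $H^1=0$. All further subdivisions will be pushes of vertices of $O$ along fixed divisors. By corollary \ref{cor:push}, the vertices outside $O\cup P$ therefore have $H^1=0$ throughout.

Let $v,w\in O$ be neighbors. In the original fan, the link of $\{v,w\}$ is a sphere of dimension $n-3\geq0$ with at most one vertex in $P$. So we have blown up some point of $D_v\cap D_w$. Hence the divisor $Z=D_v\cap D_w$ of $D_w$ now meets a divisor $F$ which is exceptional over the original $D_w$, and this remains true after further blow-ups of $D_w$. Push $w$ along $F$ a total of $m$ times. This does not change $Z$, and it twists $\CO_Z(D_w)$ by $-m(F\cap Z)$. Since $F\cap Z$ is a nonzero effective divisor on the projective variety $Z$, the result has no sections for $m\gg0$. Thus $Z$ has become fixed in $D_v$.

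Do this for every ordered pair of neighbors in $O$. Then for each $v\in O$ all boundary divisors of $D_v$ are fixed, except possibly one which is cut out by a vertex of $P$. This property persists under the remaining pushes.

Finally, treat the vertices $v\in O$ in turn. Choose an effective, ample, invariant divisor $A$ on $D_v$ which does not contain the divisor cut out by $P$, if there is one. This is possible because ample bundles on $D_v$ are generated by monomial sections. Push $v$ along the components of $mA$, counted with multiplicity. If $\mathcal N$ was the normal bundle of $D_v$ beforehand, then afterwards
$$H^1(v)=H^1(D_v,\mathcal N(-mA)).$$
As $\dim D_v\geq2$, this vanishes for $m\gg0$ by Serre duality and Serre vanishing. By corollary \ref{cor:push}, the vertices treated earlier still have $H^1=0$.
\end{proof}

\begin{thm}\label{thm:t1}
Let $Y_0$ be a complete toric variety of dimension $n\geq3$ with character lattice $M$, and let $V$ be a finite-dimensional $M$-graded vector space. The following are equivalent.
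\begin{enumerate}
\item Every degree occurring in $V$ is primitive.
\item $V\cong T^1_Y$ for some smooth, complete toric variety $Y$ with character lattice $M$.
\item $V\cong T_Y^1$ for some smooth, projective, unobstructed toric variety $Y$ whose fan refines that of $Y_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) because each degree of $T^1_Y$ takes the value $-1$ on some vertex. Assume (1), and let $u_1,\ldots,u_m$ be the degrees of a homogeneous basis of $V$.

Choose distinct rays $\ell_j\subset u_j^\perp$. Take a rational hyperplane arrangement containing the $u_j^\perp$ and the spans of all walls of the fan of $Y_0$. We take it so fine that its cones are pointed and that cones containing different $\ell_j$ meet only in the origin. Its fan is projective; let $\Sigma$ be a smooth projective refinement. For each $j$, choose a wall of $\Sigma$ in $u_j^\perp$ containing $\ell_j$, and let $\sigma_j$ be the adjacent maximal cone on which $u_j\leq0$. The $\sigma_j$ have no common vertices. As $u_j$ is primitive and $\sigma_j$ is smooth, we can write $\sigma_j=\{v_1,\ldots,v_n\}$ with $u_j$ equal to $-1$ on $v_1$ and zero on the other vertices.

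Subdivide $\sigma_j$, call the new vertex $p_j$, and then subdivide $\{p_j,v_2,\ldots,v_n\}$. By lemma \ref{lemma:blowup}, $H^1(p_j)$ is now one-dimensional of degree $u_j$, and $H^2(p_j)=0$. Apply proposition \ref{prop:freeze} with $P=\{p_1,\ldots,p_m\}$. This does not change the cohomology of the $p_j$, so the resulting variety $Y$ has $T_Y^1\cong V$.

Let $\CL\subset\T_Y$ be the sheaf of vector fields tangent to all $D_v$ with $v\notin P$. There is an exact sequence
$$0\to N\otimes\CO_Y\to\CL\to\bigoplus_j\CO_{D_{p_j}}(D_{p_j})\to0.$$
It gives $H^1(Y,\CL)=T_Y^1$ and $H^2(Y,\CL)=0$. So the deformations of the pair $(Y,\sum_{v\notin P}D_v)$ are unobstructed and account for all of $T^1_Y$. Hence $\Def(Y)$ is smooth.
\end{proof}

Taking $V=0$, we obtain:

\begin{cor}
Every complete toric variety of dimension at least three has a toric resolution which is projective and rigid.
\end{cor}

\begin{remark}
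The bound $n\geq3$ is optimal. For surfaces, $T^1$ can only grow under equivariant blow-ups \cite[\S1.2]{I}.
\end{remark}

\section{Versal Base Spaces}\label{sec:versal}

Let $V=V_1\oplus\cdots\oplus V_k$, where each $V_i$ is a finite-dimensional vector space with chosen coordinates. By a \emph{form} we mean a polynomial on $V$ with rational coefficients which is homogeneous in each $V_i$, say of degree $d_i$. A \emph{multicone} is a closed subscheme of $V$ which is defined by forms and contains every $V_i$. A nonzero form is \emph{admissible} if for some $i$
$$d_i=1+\sum_{l\neq i}d_l>\dim V_i.$$

\begin{thm}\label{thm:main}
Let $Z\subset V$ be a multicone. Then there is a smooth projective toric variety $Y$ of dimension $4\max\{k,3\}+14$ with the following properties.
\begin{enumerate}
\item $T_Y^1=V$, and $V_i=T^1_Y(u_i)$ for linearly independent $u_1,\ldots,u_k\in M$.
\item $\Def(Y)$ is the germ at $0$ of a multicone $Z'\supset Z$ which has the same support as $Z$ and equals $Z$ as a scheme outside $V_1\cup\cdots\cup V_k$.
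\item If $Z$ is defined by admissible forms, then $Z'=Z$.
\end{enumerate}
Conversely, for any smooth, complete toric variety satisfying (1), $\Def(Y)$ is the germ of a multicone in suitable coordinates. Thus the reduced versal bases of such varieties are exactly the germs of reduced multicones.
\end{thm}

For the proof we first express admissible equations as conditions on automorphisms of $\mathbb{A}^k$. We then construct a fan which imposes these conditions. Adding summands $V_i=0$, we assume that $k\geq3$, and we put $\kappa=k-2$.

\subsection{Systems of Automorphisms}

Let $\Lambda=\ZZ^k$, with basis $u_1,\ldots,u_k$ and dual basis $u_1^*,\ldots,u_k^*$. For $d\in\Lambda$ put
$$|d|=\sum_l d_l,\qquad r_i(d)=|d|-2d_i,\qquad r(d)=\sum_i r_i(d)=\kappa|d|.$$
The functionals $r_i$ are linearly independent, and the numbers $r_1(d),\ldots,r_k(d)$ have the same parity. Let $a_1,\ldots,a_k$ be coordinates on $\mathbb{A}^k$ and write $a^d=\prod_l a_l^{r_l(d)}$. Let $\g=\bigoplus_d\g(d)$ be the span of those vector fields
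$$\partial_{i,d}=a^d a_i\frac{\partial}{\partial a_i},\qquad d\neq0,$$
which are polynomial. This means that $r_i(d)\geq-1$ and $r_l(d)\geq0$ for $l\neq i$. If moreover $r_i(d)=-1$, we call $d$ an \emph{$i$-root}. In that case $\g(d)=\CC\,\partial_{i,d}$, and parity gives $r_l(d)\geq1$ for $l\neq i$. It follows that $r(d)>0$ for every degree $d$ of $\g$, so $\g$ is a Lie algebra.

The \emph{level} of an $i$-root is $n=d_i-1=\sum_{l\neq i}d_l$. Since $|d|=2n+1$, we have $n\geq0$. There are finitely many $i$-roots of each level, and $u_i$ is the only one of level zero. The degree of an admissible form is an $i$-root of positive level.

Let $A$ be a local Artinian $\CC$-algebra with maximal ideal $\m$. Put $G=\exp(\g\otimes\m)$, a group of automorphisms of $A[a_1,\ldots,a_k]$. Each $\lambda\in\Lambda^*$ defines a subgroup $G_\lambda$, whose Lie algebra is the sum of the $\g(d)\otimes\m$ with $\lambda(d)\geq0$. We need three cases.
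\begin{itemize}
\item[(a)] If $\lambda=0$ or $\lambda=r\pm u_l^*$, then $G_\lambda=G$. Indeed, $2d_l=|d|-r_l(d)$, where $1\leq|d|\leq r(d)$ and $-1\leq r_l(d)\leq r(d)+1$.
\item[(b)] If $\lambda=-sr-tr_i$ with $s>0$ and $t\geq0$, the degrees in $G_\lambda$ are the $i$-roots whose level $n$ satisfies $s\kappa(2n+1)\leq t$. In particular $G_{-sr}=1$.
\item[(c)] If $\lambda=r+tr_i$ with $t\geq0$, the degrees missing from $G_\lambda$ are the $i$-roots whose level satisfies $\kappa(2n+1)<t$.
\end{itemize}

Let $U_{i,n}$ be the subgroup given by the $i$-roots of level at most $n$, and $H_{i,n}$ the subgroup given by all other degrees. We allow $n=\infty$; the group $H_{i,\infty}$ preserves the ideal $(a_i)$. The two Lie algebras are complementary and $\m$ is nilpotent, so $G=U_{i,n}H_{i,n}$ with unique factorization.

The elements of $U_{i,\infty}$ are the substitutions $e_i(c)\colon a_i\mapsto a_i+c$, where $c$ is an $\m$-linear combination of the monomials $a_ia^d$ with $d$ an $i$-root. These monomials do not involve $a_i$. Define $X_i(g)$ by $g\in e_i(X_i(g))H_{i,\infty}$. Then $g(a_i)$ generates the ideal $(a_i+X_i(g))$, and $gH_{i,n}=g'H_{i,n}$ if and only if $X_i(g)$ and $X_i(g')$ agree up to level $n$.

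\begin{defn}
A \emph{system} consists of unknowns $g_0=1,g_1,\ldots,g_m\in G$ and the following conditions, in which $0\leq n<\infty$:
\begin{enumerate}
\item for each $p\geq1$, one condition $g_p\in g_qU_{i,n}$ with $q<p$;
\item finitely many \emph{ties} $g_pH_{i,n}=g_qH_{i,n}$ with $p\neq q$.
\end{enumerate}
Its solutions form a functor of $A$, on which the torus with character lattice $\Lambda$ acts.
\end{defn}

\begin{prop}\label{prop:system}
The germ at $0$ of a subscheme of $V$ defined by finitely many admissible forms is equivariantly isomorphic to the solution functor of a system. Here $V_i$ has degree $u_i$.
\end{prop}
\begin{proof}
If $f$ is a form whose degree $d$ is an $i$-root, we identify $f$ with $f\cdot a_ia^d$. Begin with one unknown in $g_0U_{l,0}$ for each coordinate $x$ of each $V_l$, and write it as $e_l(x)$. The set of solutions is then $V\otimes\m$.

Fix $i$ and write $X=X_i$. Given unknowns $g$ and $g'$, we may adjoin an unknown $g*_ng'\in gU_{i,n}$ together with the tie $(g*_ng')H_{i,n}=g'H_{i,n}$. By unique factorization this determines the new unknown, so the solution functor does not change. Call a $G$-valued function on $V\otimes\m$ \emph{constructible} if it arises by iterating this operation.

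Let $x$ be a coordinate of $V_i$ and $y$ a coordinate of $V_l$, where $l\neq i$. Let $z$ be either a form whose degree is an $i$-root of level $n\geq1$, or $z=x$, in which case $n=0$. Let $S$ be zero or a form of the same degree as $xyz$. We claim:
\begin{equation}\label{eq:claim}
e_i(z)\text{ and }e_i(S)\text{ constructible}\quad\Longrightarrow\quad e_i(S+\beta xyz)\text{ constructible},
\end{equation}
where $\beta$ is a nonzero integer independent of $S$.

Put $\mu=\prod_{j\neq i,l}a_j$. The polynomial $\xi=X(e_l(y)e_i(c))$ is obtained from $c$ by substituting $a_l-y\mu\xi$ for $a_l$. Solving by iteration gives
\begin{equation}\label{eq:expansion}
\xi=c-y\mu\, c\,\frac{\partial c}{\partial a_l}+\cdots.
\end{equation}
The term in $y^j$ has degree $j+1$ in $c$, and monomials of $c$ of levels $n_0,\ldots,n_j$ contribute to it in level $j+n_0+\cdots+n_j$.

Set $x_0=x$ if $n\geq1$, and $x_0=0$ if $n=0$. Using $*_0$, we see that $e_i(x_0+S)$ and $e_i(x_0+z)$ are constructible. So is
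$$g=e_l(y)*_{n+1}e_i(x_0+S)=e_l(y)e_i(c).$$
Here $X(g)=x_0+S$ up to level $n+1$, and $c$ has level zero part $x_0$. Replacing $c$ by $c+z$ in \eqref{eq:expansion}, we find that
$$X(g\,e_i(z))=x_0+z+S+\beta xyz\qquad\text{up to level }n+1,$$
where $\beta=-1-r_l(\deg z)$ if $n\geq1$, and $\beta=-1$ if $n=0$. In particular $g'=g\,e_i(z)$ equals $g*_ne_i(x_0+z)$ and is constructible. Finally,
$$(1*_{n+1}g')*_n1=e_i(S+\beta xyz),$$
which proves \eqref{eq:claim}.

Now let $f$ be admissible for the index $i$, of level $n$. Since $d_i>\dim V_i$, each monomial of $f$ contains the square of a coordinate $x_1$ of $V_i$. It can therefore be written as
$$x_1(x_1y_1)(x_2y_2)\cdots(x_ny_n),$$
where the $x_j$ are coordinates of $V_i$ and the $y_j$ are coordinates of other summands. Apply \eqref{eq:claim} $n-1$ times with $S=0$, and once more with arbitrary $S$. This shows that a fixed nonzero multiple of the monomial can be added to $S$ without losing constructibility of $e_i(S)$. Hence some nonzero multiple of $f$ equals $S_+-S_-$, with $e_i(S_+)$ and $e_i(S_-)$ constructible. The tie $e_i(S_+)H_{i,n}=e_i(S_-)H_{i,n}$ imposes exactly the equation $f=0$. We do this for each of the given forms. All operations used commute with the torus action.
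\end{proof}

\subsection{Construction}

Fix a system. We construct a smooth projective fan and a surjection $\pi\colon N\to\Lambda^*$. We call $\pi(v)$ the \emph{label} of the vertex $v$.

Suppose that smooth projective fans in lattices $N'$ and $N''$ are given. Choose any lifts to $N'\oplus N''$ of the vertices of the second fan. The join of the two fans is then smooth and projective, being the fan of a toric fiber bundle. We call this \emph{adding a factor}. Unless we say otherwise, $\pi$ is extended by zero on $N''$ and the lifts are the trivial ones.

Start from $\PP^k$, with vertices $\rho_1,\ldots,\rho_k$ and $-\rho$, where $\rho=\sum\rho_i$. Put $\pi(\rho_i)=r_i$, and add the following factors in order.
\begin{enumerate}
\item A factor $\PP^1\times\PP^1$, with one vertex lifted so as to have label $-s_0r$ for a large integer $s_0$. We call this vertex $f_0$. The four vertices form a cycle $C$.
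\item A smooth complete toric surface having a vertex $b_e$ for each tie $e$, no two of these being neighbors.
\item For each $l=1,\ldots,k$, a factor $\PP^1$ with lattice $\ZZ\epsilon_l$. We put $\pi(\epsilon_l)=u_l^*$ and lift the vertices to $\rho\pm\epsilon_l$.
\item At this point $\pi$ is surjective, with kernel of rank $k+4$. Choose generators $z_0,\ldots,z_{k+4}$ of the kernel with sum zero. For each $j$ add a factor $\PP^2$, lifting one of its vertices by adding $z_j$. Let $W$ be the set of vertices of these factors.
\end{enumerate}
The resulting fan $\Sigma_0$ has dimension $4k+14$. We regard $\Lambda$ as a sublattice of $M$ by means of $\pi$. The vertices in $W$ generate $\ker\pi$ and have sum zero, so
\begin{equation}\label{eq:W}
\text{every $u\in M$ which is nonnegative on $W$ lies in $\Lambda$.}
\end{equation}

Put $G_{\rho_i}=G$, and $G_v=G_{\pi(v)}$ for every other vertex. Call $v$ \emph{neutral} if $G_v=G$. By (a), all vertices of $\Sigma_0$ except $-\rho$ and $f_0$ are neutral.

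Let $L$ denote the link of the cone $\{\rho_1,\ldots,\rho_k\}$ in the current fan. At first, $L$ is the join of the added factors. Let $v$ be a vertex of $L$ and let $\emptyset\neq J\subset\{1,\ldots,k\}$. A \emph{step} at $v$ in direction $J$ subdivides $\{v\}\cup\{\rho_j\mid j\in J\}$. Its only effect on $L$ is to replace $v$ by the new vertex $v+\sum_{j\in J}\rho_j$, at which further steps can then be made. The step is \emph{full} if $J=\{1,\ldots,k\}$. We shall use two immediate properties of star subdivisions.
\begin{itemize}
\item[(N1)] If a cone containing $v$ is subdivided, each neighbor of the new vertex is $v$ or a former neighbor of $v$.
\item[(N2)] After a full step at $v$, the neighbors of the new vertex are $v$, the $\rho_j$, and the former neighbors of $v$ in $L$.
\end{itemize}
Besides full steps we use two composite moves. A \emph{run} of length $t$ in a direction $J\neq\{1,\ldots,k\}$ is a full step followed by $t$ steps in direction $J$. If $b$ is a neighbor of $v$ in $L$ with label zero, \emph{copying $v$ towards $b$} is a full step at $v$ followed by the subdivision of $\{v+\rho,b\}$. The \emph{copy} is the vertex $v+\rho+b$.

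Each unknown $g_p$ will be represented by a vertex $f_p$ of $L$ whose label is a negative multiple of $r$. When a step is made at $f_p$, the name passes to the new vertex. We proceed in three stages.

\medskip\noindent\emph{Stage 1.} Throughout this stage, $L$ is the join of a cycle, still called $C$, with the factors (2)--(4). Between the treatment of successive unknowns, the $f_p$ are pairwise non-adjacent vertices of $C$, and all other vertices of $C$ have label zero.

To treat the condition $g_p\in g_qU_{i,n}$, copy $f_q$ towards each of its two neighbors on $C$. Make full steps at the vertex between the two copies until its label is zero. Name one copy $f_q$ and the other $f_p$. Choose $s>n$ and put $t=\kappa(2n+1)(s+1)$. Make full steps at $f_p$ until its label is $-(s+t+2)r$. Then make two runs of length $t$ at $f_p$, the first in direction $\{1,\ldots,k\}\setminus\{i\}$ and the second in direction $\{i\}$. The labels of the vertices created by the runs are
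\begin{equation}\label{eq:labels}
-(s+t+1)r,\ \ldots,\ -(s+1)r-tr_i\qquad\text{and}\qquad -sr-tr_i,\ \ldots,\ -sr.
\end{equation}
We have $s\kappa(2n+3)>t$. So by (b), the groups $G_v$ increase from $1$ to $U_{i,n}$ along the first run, and decrease from $U_{i,n}$ to $1$ along the second.

\medskip\noindent\emph{Stage 2.} For each tie $e$, between $g_p$ and $g_q$ say, and each $j\neq p,q$, copy $f_j$ towards $b_e$ and make full steps at the copy until its label is zero. This removes the edge of $L$ between $f_j$ and $b_e$. At the end, the only non-neutral neighbors of $b_e$ in $L$ are $f_p$ and $f_q$.

\medskip\noindent\emph{Stage 3.} For each tie $e$, given by $g_pH_{i,n}=g_qH_{i,n}$, make a run at $b_e$ of length $\kappa(2n+1)+1$ in direction $\{i\}$. By (c), the groups $G_v$ decrease along this run from $G$ to $H_{i,n}$.

\medskip
The integers $s$ in stage 1 may be as large as we like. We choose them in reverse order, and $s_0$ last, so large that all the prescribed moves are possible and the $f_p$ end with negative multiples of $r$ as labels. Let $\Sigma$ be the final fan. Then $Y=\tv(\Sigma)$ is smooth and projective.

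\subsection{The Deformation Functor}

\begin{lemma}\label{lemma:support}
If $H^1(v)(u)\neq0$ on $Y$, then $v=\rho_i$ for some $i$, and $u\in\Lambda$ is an $i$-root.
\end{lemma}
\begin{proof}
We first show that $\tv(\Sigma_0)$ is rigid. If $v\in W$, then $D_v$ is the pullback of a line in $\PP^2$, so it is nef and $H^1(v)=0$. Let $v\notin W$ and $\langle v,u\rangle=-1$, and suppose that $\Gamma_v(u)$ has at least two components. Vertices of different factors are neighbors, and so are any two vertices of a factor $\PP^k$ or $\PP^2$. Hence $\Gamma_v(u)$ lies in one of the factors (1)--(3). By \eqref{eq:W} we have $u\in\Lambda$, and $u$ is nonnegative on those of $\rho_1,\ldots,\rho_k,-\rho$ which differ from $v$. There are three cases, each impossible.
\begin{itemize}
\item If $v$ is none of these vertices, then all $r_i(u)$ vanish, so $u=0$.
\item If $v=\rho_i$, then $u$ is an $i$-root with $r(u)\leq0$.
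\item If $v=-\rho$, then the $r_i(u)$ are nonnegative integers of equal parity with sum one.
\end{itemize}

By lemma \ref{lemma:blowup}, a nonzero space $H^1(v)(u)$ can first appear only when we subdivide a cone $\sigma\ni v$ such that $u$ is $-1$ on $v$, zero on the rest of $\sigma$, and nonnegative on the link. The link always contains $W$, so $u\in\Lambda$. Each $\rho_j$ lies in $\sigma$ or in its link. So if $v=\rho_i$, then $u$ is an $i$-root.

Suppose that $v$ is not one of the $\rho_i$. Then all $r_j(u)$ are nonnegative, and $v$ has nonzero label. The subdivision is not a full step, since that would force $u=0$. It therefore belongs to a run or a copying, which began with a full step at some vertex $v'$. The vertex $v'$ lies in the link of each later cone subdivided during this move. Moreover, $v$ is the sum of $v'+\rho$ and of multiples of vertices $\rho_j\in\sigma$. Hence $\langle v',u\rangle=-1-r(u)<0$, a contradiction.
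\end{proof}

Call a family of cosets $\gamma_v\in G/G_v$, indexed by the vertices of a fan, \emph{compatible} if $\gamma_{-\rho}=\{1\}$ and $\bigcap_{v\in\sigma}\gamma_v\neq\emptyset$ for every cone $\sigma$.

\begin{lemma}\label{lemma:cosets}
There is an equivariant smooth morphism from the functor of compatible families on $\Sigma$ to the deformation functor of $Y$, and it is bijective on tangent spaces.
\end{lemma}
\begin{proof}
The assignment $\partial_{i,d}\mapsto\partial_{\rho_i,d}$ embeds $\g$ in the Lie algebra of vector fields on the torus of $Y$. Indeed, on both sides
$$[\partial_{i,d},\partial_{l,d'}]=r_i(d')\,\partial_{l,d+d'}-r_l(d)\,\partial_{i,d+d'}.$$
Define a sheaf of Lie algebras $\CL\subset\T_Y$ as follows. On a nonempty open set, it is spanned by those $\partial_{i,d}\in\g$ for which $\langle v,d\rangle\geq0$ whenever $D_v$ meets the open set and $v\notin\{\rho_1,\ldots,\rho_k\}$. For the cover by the invariant affine charts, the \v{C}ech complex of $\CL$ is the direct sum, over all $\partial_{i,d}\in\g$, of the degree $d$ parts of the \v{C}ech complexes of the $\CO(D_{\rho_i})$.

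By \eqref{eq:euler} and lemma \ref{lemma:support}, the inclusion $\CL\subset\T_Y$ is thus injective on $\check H^2$ and bijective on $\check H^1$. The standard smoothness criterion \cite[\S2]{IR} shows that the functor of classes of \v{C}ech one-cocycles in $\exp(\CL\otimes\m)$ maps smoothly to the deformation functor of $Y$, and bijectively on tangent spaces.

The sections of $\exp(\CL\otimes\m)$ on $\tv(\sigma)$ form the group $G_\sigma=\bigcap_{v\in\sigma}G_v$. Since all these groups lie in $G$, every cocycle has the form $h_\sigma^{-1}h_\tau$, with elements $h_\sigma\in G$ which are unique up to a common left factor. Changing the cocycle by a coboundary multiplies each $h_\sigma$ on the right by an element of $G_\sigma$. Put $\gamma_v=h_\sigma G_v$ for any maximal cone $\sigma\ni v$. This is independent of $\sigma$, and $h_\sigma G_\sigma=\bigcap_{v\in\sigma}\gamma_v$. As $G_{-\rho}=1$, the condition $\gamma_{-\rho}=\{1\}$ fixes the left factor. Thus cocycle classes correspond bijectively to compatible families.
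\end{proof}

\begin{prop}\label{prop:functor}
The rule $\gamma_{f_p}=\{g_p\}$ defines a bijection between compatible families on $\Sigma$ and solutions of the system.
\end{prop}
\begin{proof}
Consider a compatible family. If $v$ and $w$ are neighbors and $G_v\subset G_w$, then $\gamma_w$ is the coset containing $\gamma_v$. Every edge which we subdivide has a neutral endpoint, so an edge between two non-neutral vertices survives in $\Sigma$ once it has been created.

Now follow the construction. The initial vertex $f_0$ is a neighbor of $-\rho$, so it carries the element $1$. Full steps and copyings at a vertex with trivial group create vertices which are neutral or carry the same element. Along the two runs \eqref{eq:labels}, the cosets of the first are determined by $g_q$ and those of the second by $g_p$. The edge joining the two runs gives $g_qU_{i,n}=g_pU_{i,n}$. In stage 3, every vertex of the run is a neighbor of both $f_p$ and $f_q$. Its coset is therefore determined by $g_p$, and the last vertex gives $g_pH_{i,n}=g_qH_{i,n}$. So the $g_p$ solve the system and determine the family.

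Conversely, given a solution, we build a compatible family along with the fan. On $\Sigma_0$ we assign to each vertex the coset of $1$. Say that $g\in G$ \emph{fits} at $v$ if it lies in the cosets of $v$ and of all neighbors of $v$. If $G_v=1$, the element of $\gamma_v$ fits at $v$ by compatibility. Suppose that $g$ fits at $v$ and that a cone containing $v$ is subdivided. Assign to the new vertex the coset of $g$. By (N1), the family stays compatible and $g$ fits at the new vertex.

We use this rule throughout stages 1 and 2, with one change of element for each pair of runs \eqref{eq:labels}. We use $g_q$ up to and including the full step which opens the second run. By (N2), the vertex so created has only one non-neutral neighbor, namely its predecessor. Both carry the coset $g_qU_{i,n}$, which contains $g_p$. Hence $g_p$ fits at this vertex, and we use $g_p$ for the rest of the run.

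In stage 3, assign to each vertex of the run the coset of $g_p$. By the tie, this coset also contains $g_q$. By (N1) and (N2), a cone containing a vertex of the run has no non-neutral vertices outside the run other than $f_p$ and $f_q$. If it contained both, then $g_p=g_q$ by the compatibility already established. So in every case $g_p$ or $g_q$ lies in all the cosets of the cone.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $I$ be the ideal of $Z$. Let $I'\subset I$ be generated by the admissible forms in $I$, and let $Z'$ be its zero scheme. Finitely many of these forms generate $I'$. Proposition \ref{prop:system} gives a system whose solution functor is the germ of $Z'$. Let $Y$ be the variety constructed from this system. By lemma \ref{lemma:cosets} and proposition \ref{prop:functor}, $\Def(Y)$ is the germ of $Z'$. Admissible forms have total degree at least three, so $T^1_Y=V$, with $V_i$ in degree $u_i$. This proves (1) and (3).

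At a point outside $V_1\cup\cdots\cup V_k$, some coordinate $x$ of a summand $V_i$ and some coordinate $y$ of a different summand are both nonzero. Let $f\in I$ be a nonzero form. For $b\gg0$ there is an $a\geq0$ such that $x^ay^bf$ is admissible. Hence $I$ and $I'$ agree near the point. Since $Z$ and $Z'$ both contain all the $V_i$, they have the same support. This proves (2).

For the converse, $Y$ and its torus action are defined over $\QQ$, and the miniversal deformation can be chosen equivariantly over $\QQ$ \cite{R}. As the $u_i$ are linearly independent, a homogeneous power series on $V$ with rational coefficients is a form. So $\Def(Y)$ is defined by forms of total degree at least two. The degrees $\sum d_iu_i$ of a minimal set of equations occur in $H^2(Y,\T_Y)$ and are therefore primitive. None of them is $du_i$ with $d\geq2$, so all equations vanish on each $V_i$, as was shown in \cite{IV}.
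\end{proof}

\begin{ex}
Let $B\subset\PP^a\times\PP^b$ be any closed subscheme defined over $\QQ$. There is a smooth projective toric variety of dimension $26$ with $T^1=\CC^{a+1}\oplus\CC^{b+1}$ for which two nonzero homogeneous classes $\xi$ and $\eta$ span a plane in the versal base exactly when $([\xi],[\eta])\in B$. By part (3), each of the curve singularities $x^{e+1}y^e=0$, $e\geq1$, occurs with its exact scheme structure.
\end{ex}

\begin{remark}
The nilpotents along the $V_i$ cannot be prescribed in general. The multicone $x^2y^2=0$ is not a versal base as in the theorem, because $2u_1+2u_2$ is not primitive.
\end{remark}

\begin{remark}
Nor can the theorem be extended to arbitrary distinct primitive degrees. Suppose that $T_Y^1$ is the sum of two lines $H^1(v)(u)$ and $H^1(v')(-u)$; such $Y$ exist by theorem \ref{thm:t1}. The vector fields $\partial_{v,u}$ and $\partial_{v',-u}$ generate a copy of $\mathfrak{sl}_2$ whose Cartan subalgebra is regular on all of $Y$. Form cosets in $\exp(\mathfrak{sl}_2\otimes\m)$ as in the proof of lemma \ref{lemma:cosets}, without normalizing. A coset at a vertex of $\Gamma_v(u)$ is a deformation of $0\in\PP^1$, a coset at a vertex of $\Gamma_{v'}(-u)$ is a deformation of $\infty$, and all other vertices are neutral. Any two such deformations come from a common group element. So arbitrary locally constant choices on the two graphs define a deformation of $Y$. These choices form a smooth functor whose tangent space maps onto $T_Y^1$. Hence $Y$ is unobstructed, and the multicone $xy=0$ does not occur in the degrees $u$ and $-u$.
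\end{remark}

\end{document}
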